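\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VR}[2]{\operatorname{Rips}_{#1}(#2)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{Gromov Hyperbolicity and Linear-Size Models\\ of Vietoris--Rips Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vietoris--Rips barcode of an $n$-point metric space can have exponentially many bars. We show that hyperbolicity and bounded local geometry rule this out, regardless of how the points are sampled. For any $n$ vertices of a Gromov hyperbolic graph of bounded degree, the Vietoris--Rips filtration is homotopy equivalent, at all scales at once, to a filtered flag complex of size $O(n)$. We construct this complex from the distance matrix in quadratic time, so that the exact barcode in all degrees can be computed in matrix multiplication time. We determine how the constant grows with the hyperbolicity. The same construction extends linear-size approximations from doubling spaces to negatively curved spaces such as $\mathbb H^d$, with an additive error at large scales. Finally, we show that once ties between edges are broken, apparent pairs collapse the filtration of every finite $\delta$-hyperbolic $\nu$-geodesic space above the scale $4\delta+2\nu$.
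\end{abstract}

\section{Introduction}

The \emph{Vietoris--Rips filtration} of a finite metric space $X$ consists of the simplicial complexes
\[\VR{t}{X}=\{\emptyset\ne\sigma\subseteq X\mid \diam\sigma\le t\},\qquad t\ge0 .\]
Its persistent homology is a standard invariant in topological data analysis, and the main obstacle to computing it is size. On $n$ points, homology in degree $k$ involves on the order of $n^{k+2}$ simplices, and the total Betti number at a single scale can be exponential in $n$ \cite{Adamaszek}. Nevertheless, the software Ripser \cite{Ripser} handles very large data sets whose metric is close to a tree, such as the genetic distances studied in \cite{Bleher,CCR}. This raises the question of what tree-likeness implies about the complexity of the filtration.

Tree-likeness is measured by hyperbolicity. A metric space is \emph{$\delta$-hyperbolic} \cite{Gromov} if all points $w,x,y,z$ satisfy
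\begin{equation}\label{eq:four}
d(w,x)+d(y,z)\le\max\{d(w,y)+d(x,z),\,d(w,z)+d(x,y)\}+2\delta .
\end{equation}
It is \emph{$\nu$-geodesic} if, whenever $d(x,y)=r+s$ with $r,s\ge0$, some point $z$ has $d(x,z)\le r+\nu$ and $d(y,z)\le s+\nu$. Extending the Contractibility Lemma of Rips, Bauer and Roll \cite{BR} proved that the filtration of a finite $\delta$-hyperbolic $\nu$-geodesic space is collapsible from the scale $4\delta+2\nu$ on. For tree metrics they showed that the collapses are given by the \emph{apparent pairs} used in Ripser.

Two cases remained open. First, the bound $4\delta+2\nu$ is useful only for dense samples. A sample with gaps can have homology at scales far beyond $\delta$, as points on a large circle in the hyperbolic plane show. Second, the result on apparent pairs was confined to exact trees. We address both cases.

Our first main result makes no assumption on the sample. Graphs are connected, have edges of unit length, and are regarded as geodesic spaces.

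\begin{theorem}\label{thm:exact}
Let $\delta\ge1$ and $\Delta\ge2$, and let $X$ be any set of $n$ vertices of a $\delta$-hyperbolic graph of maximum degree at most $\Delta$, with the path metric. There is a filtered flag complex $(K_t)_{t\ge0}$ with at most $Dn$ vertices, each of degree at most
\[D=2^{\Delta^{O(\delta)}},\]
and a map from its vertices to $X$ that induces a homotopy equivalence $K_t\to\VR{t}{X}$ for every $t\ge0$. For fixed $\delta$ and $\Delta$, the complex can be computed from $\delta$ and the distance matrix of $X$ in time $O(n^2)$.
\end{theorem}

The graph may be infinite and need not be known to the algorithm. The bounds do not depend on the diameter of $X$. The complex has at most $D2^Dn$ simplices, so the persistence algorithm of \cite{MMS} gives the following, where $\omega>2$ is any exponent achievable for matrix multiplication.

\begin{corollary}\label{cor:barcode}
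For fixed $\delta$ and $\Delta$, the Vietoris--Rips barcode of $X$ over any field has $O(n)$ bars in all degrees together, and it can be computed exactly with $O(n^\omega)$ arithmetic operations.
\end{corollary}

\begin{example}
The theorem applies to all finite subsets of a hyperbolic group with a word metric. It also applies to binary sequences that evolve along a tree, if all but $k$ sites mutate at most once and the tree $T$ determined by those regular sites has bounded degree. Indeed, the Hamming metric is then induced from the product graph $T\times\{0,1\}^k$, which is $(k+2)$-hyperbolic. The $k$ exceptional sites may mutate arbitrarily often.
\end{example}

The constant $D2^D$ is triply exponential in $\delta$, so Theorem~\ref{thm:exact} describes the growth in $n$ and is not a practical worst-case guarantee. This dependence on $\delta$ cannot be avoided.

\begin{theorem}\label{thm:lower}
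Let $k\ge3$ and $m=2^{2^{k-2}}$. There is a $7k$-hyperbolic graph of maximum degree $4$ containing a set $X$ of $6m$ vertices such that, for some $t$, the complex $\VR{t}{X}$ is homotopy equivalent to a wedge of $2^m$ spheres of dimension $2m-1$.
\end{theorem}

Our second main result concerns continuous spaces. Sheehy \cite{Sheehy} constructed multiplicative approximations of linear size for subsets of a doubling space, and McCabe \cite{McCabe} showed that general metric spaces admit none, for any constant factor. Hyperbolic space is not doubling, since its balls grow exponentially. It is, however, \emph{locally doubling}: for some $\lambda$, each ball of radius $r\le1$ is covered by $\lambda$ balls of radius $r/2$. We call two filtrations \emph{equivalent} if they are connected by a zigzag of maps that commute with the inclusions and are homotopy equivalences at every scale.

\begin{theorem}\label{thm:approx}
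Let $Y$ be a geodesic $\delta$-hyperbolic space that is locally doubling with constant $\lambda$, and let $0<\eps\le\frac12$. For every $n$-point subset $X\subseteq Y$ there is a filtered simplicial complex $K$ with $O(n)$ simplices such that $K$ and the Vietoris--Rips filtration of $X$ are equivalent to filtrations $V$ and $N$, respectively, with
\[N_{t-\eps\min\{t,1\}}\subseteq V_t\subseteq N_t\qquad\text{for all }t\ge0 .\]
The complex can be computed from $\delta$, $\eps$ and the distance matrix in time $O(n^3)$. The implied constants depend only on $\delta$, $\lambda$ and $\eps$.
\end{theorem}

Thus $K$ approximates the barcode both within a factor $(1-\eps)^{-1}$ and within an additive error $\eps$. The theorem covers $\mathbb H^d$ and all complete simply connected manifolds of pinched negative curvature.

Our third main result needs no bound on the local geometry. Order $X$ by distance from a point $p\in X$, and order the edges by length, breaking ties arbitrarily in both cases. The \emph{edgewise refinement} of the filtration lists the vertices first, and then orders simplices by their last edge, then by dimension, then lexicographically. If all distances are distinct, this is the refinement considered in \cite{BR}.

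\begin{theorem}\label{thm:apparent}
Let $X$ be a finite $\delta$-hyperbolic metric space, where $\delta\ge0$. For $x\in X$ put
\[\tau(x)=\min\bigl(\{d(p,x)\}\cup\{d(x,z)+2\delta\mid z\in X,\ d(p,z)<d(p,x)-2\delta\}\bigr).\]
The simplices $\sigma$ with $\diam\sigma>\tau(\max\sigma)$ are partitioned into zero persistence apparent pairs of the edgewise refinement. If $X$ is $\nu$-geodesic, then $\tau\le4\delta+2\nu$, and the apparent pairs induce a collapse $\VR{u}{X}\searrow\VR{t}{X}$ for all $u>t\ge4\delta+2\nu$.
\end{theorem}

\begin{remark}
If $b_x$ other points lie within distance $\tau(x)$ of $x$, then at most $\sum_x\binom{b_x}{k}$ simplices of dimension $k$ are left unpaired. A poorly sampled point $x$ affects only the simplices whose last vertex is $x$. Bauer and Roll give a five-point example in which apparent pairs fail to induce the collapse above $4\delta+2\nu$. By Theorem~\ref{thm:apparent}, this failure is caused by ties. It disappears if the distances are replaced by their ranks in the edge order before the computation.
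\end{remark}

Exact reductions of the Vietoris--Rips filtration are known for special metrics, such as trees \cite{BR,CCR}, galled trees \cite{LRR} and cyclic graphs \cite{ACW}, and in degree one for Euclidean data \cite{KMRT}. Additive approximations under bounds on the diameter and the doubling dimension appear in \cite{KM}, and tie-breaking as a way to accelerate the computation is studied in \cite{BMV}. To our knowledge, no linear bound was known for arbitrary subsets of hyperbolic graphs or of $\mathbb H^d$.

Our construction starts from the description of Vietoris--Rips complexes as unions of balls in the injective hull, due to Lim, M\'emoli and Okutan \cite{LMO}. We cover the hull by $O(n)$ intersections of two balls, on each of which the distance to $X$ is determined by boundedly many points. This resembles the approximate Voronoi diagrams of Har-Peled \cite{HarPeled} and, in $\mathbb H^d$, of Park and Vigneron \cite{PV}; see also \cite{KvW,KL} for proximity structures in negatively curved spaces. The classification of points by their distances to a fixed ball goes back to Cannon's cone types \cite{Cannon}, which Lang \cite{Lang} used to show that the injective hull of a hyperbolic group is finite-dimensional. At scales below $1$, the proof of Theorem~\ref{thm:approx} uses the construction of Cavanna, Jahanseir and Sheehy \cite{CJS}. The first step in the proof of Theorem~\ref{thm:apparent} is the estimate of Rips in the form given in \cite{BR}.

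\section{Preliminaries}

\subsection{Gromov products}

The \emph{Gromov product} is $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. It is $1$-Lipschitz in $x$ and lies between $0$ and $\min\{d(w,x),d(w,y)\}$. If $x'$ lies on a geodesic from $w$ to $x$, then $(x'|x)_w=d(w,x')$ and $(x'|y)_w\le(x|y)_w$. Condition \eqref{eq:four} is equivalent to
\begin{equation}\label{eq:hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .
\end{equation}
We use \eqref{eq:hyp} throughout without further reference. If the vertex set of a graph is $\delta$-hyperbolic, then the graph is $(\delta+2)$-hyperbolic, since every point is within $\frac12$ of a vertex. The next lemma is standard.

\begin{lemma}\label{lem:near}
In a $\delta$-hyperbolic space, any geodesic from $x$ to $z$ contains a point $y$ with $d(w,y)\le(x|z)_w+2\delta$.
\end{lemma}
\begin{proof}
By continuity, choose $y$ on the geodesic with $(x|y)_w=(y|z)_w$. These two numbers add up to $d(w,y)+(x|z)_w$, and by \eqref{eq:hyp} each is at most $(x|z)_w+\delta$.
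\end{proof}

\subsection{The injective hull and the nerve theorem}

The \emph{injective hull} $E(X)$ of a metric space $X$ is the set of pointwise minimal functions $q\colon X\to\mathbb R$ with $q(x)+q(y)\ge d(x,y)$, equipped with the supremum metric. It contains $X$ isometrically, and $d(q,x)=q(x)$. We write $B(x,r)$ for closed balls in the hull.

\begin{proposition}[see Dress \cite{Dress} and Lang {\cite[Sections 1--3]{Lang}}]\label{prop:hull}
Let $X$ be a finite subset of a metric space $Y$.
\begin{enumerate}
\item $E(X)$ is a compact polyhedron in $\mathbb R^X$ and a geodesic space.
\item Closed balls $B(x_i,r_i)$ in $E(X)$ have a common point if and only if $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. In that case their intersection is contractible.
\item For all $q\in E(X)$ and $x\in X$ there is $z\in X$ with $d(x,z)=d(x,q)+d(q,z)$.
\item The inclusion $X\subseteq Y$ extends to an isometric embedding $E(X)\to E(Y)$. If $Y$ is $\delta$-hyperbolic, then so is $E(Y)$.
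\end{enumerate}
\end{proposition}

We call a point $z$ as in (3) \emph{opposite to $x$ across $q$}.

\begin{proposition}[Nerve theorem; see \cite{BKRR}]\label{prop:nerve}
Let a compact polyhedron $U$ be covered by finitely many subpolyhedra $U_i$ whose nonempty intersections are contractible, and let $K$ be the nerve. Then the projections from the blowup complex $\bigcup_{\sigma\in K}\bigl(\bigcap_{i\in\sigma}U_i\bigr)\times|\sigma|$ to $U$ and to $|K|$ are homotopy equivalences.
\end{proposition}

Suppose that $(U'_j)$ is a second such cover, of a space $U'\supseteq U$, and that $U_i\subseteq U'_{\pi(i)}$ for all $i$. Then $\pi$ induces maps of nerves and of blowup complexes that commute with both projections. This has two consequences. An increasing family of such covers yields equivalent filtrations of unions and nerves. Moreover, if $U=U'$, then $\pi$ is a homotopy equivalence of nerves.

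By Proposition~\ref{prop:hull}(2), the nerve of the balls $B(x,t/2)$, $x\in X$, is $\VR{t}{X}$. Hence, as observed in \cite{LMO}, the Vietoris--Rips filtration is equivalent to
\[N_t=\bigcup_{x\in X}B(x,t/2)\subseteq E(X).\]

\subsection{Apparent pairs}

Fix a total order on the simplices of a finite complex in which faces precede cofaces. A pair $(\sigma^-,\sigma^+)$ is \emph{apparent} if $\sigma^-$ is the last facet of $\sigma^+$ and $\sigma^+$ is the first cofacet of $\sigma^-$. It has \emph{zero persistence} if the two diameters agree. The apparent pairs are disjoint and form a discrete gradient \cite[Lemma 3.5]{Ripser}. If the complement of a subcomplex is a union of gradient pairs, then the complex collapses onto that subcomplex \cite{Forman}.

\section{Covering the injective hull by boxes}\label{sec:boxes}

In this section, we cover $E=E(X)$ by linearly many sets, each of which meets boundedly many others. Here and in Section~\ref{sec:models}, $X$ is an $n$-point subset of a geodesic $\delta$-hyperbolic space $Y$, with $\delta\ge1$. We regard both $Y$ and $E$ as subspaces of the $\delta$-hyperbolic space $E(Y)$.

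Let $P$ bound the number of points with pairwise distances at least $\delta$ in a ball of radius $100\delta$ in $Y$. In a graph of maximum degree $\Delta$ we can take $P=\Delta^{O(\delta)}$. In a locally doubling geodesic space, $P$ is bounded in terms of $\delta$ and $\lambda$. Indeed, if some balls of radius $\frac12$ cover a ball of radius $r$, then the concentric balls of radius $1$ cover the ball of radius $r+\frac12$. By induction, the number of balls of radius $\eta$ needed to cover a ball of radius $r$ is bounded in terms of $\lambda$, $r$ and $\eta$.

Fix $p\in X$, and write $h(q)=d(p,q)$ and $(x|y)=(x|y)_p$. For $x\in X$, choose a geodesic $\gamma_x\colon[0,h(x)]\to Y$ from $p$ to $x$. These geodesics are used only in the analysis. In a tree, $(x|y)$ would be the height at which $\gamma_x$ and $\gamma_y$ separate.

\subsection{Selecting geodesics}

We select a set $S\subseteq X$ greedily, assigning a starting height $s(x)$ to each member. Begin with $S=\{p\}$ and $s(p)=0$. For $x\notin S$ let $s_S(x)=\max_{y\in S}(x|y)$, and call $x$ \emph{eligible} if $s_S(x)\le h(x)-\delta$. As long as there is an eligible point, choose one that minimizes $s_S(x)$, put $s(x)=s_S(x)$, and add $x$ to $S$.

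The values $s_S(x)$ can only grow as $S$ grows. Therefore $s$ is nondecreasing in the order of selection. By construction,
\begin{equation}\label{eq:later}
(x|y)\le s(y)\qquad\text{if $x$ is selected before $y$.}
\end{equation}

\begin{lemma}\label{lem:select}
\begin{enumerate}
\item For $z\in X$ and $0\le a\le\max\{h(z)-\delta,0\}$ there is $x\in S$ with $s(x)\le a\le(x|z)$.
\item For $u\in X$ and $a\in\mathbb R$, at most $P+1$ points $x\in S$ satisfy $(x|u)\ge a$ and $s(x)\le a+30\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $a=0$ take $x=p$. Otherwise, consider the initial segment $S'=\{x\in S\mid s(x)\le a\}$. If $z\in S'$, take $x=z$. If $z\notin S'$, then $s_{S'}(z)\ge a$, which is the claim. For otherwise $z$ would be eligible once $S'$ has been selected, and the next selected point would have starting height less than $a$.

(2) Any two such points satisfy $(x|y)\ge a-\delta$. Discard the one selected first. By \eqref{eq:later}, each remaining $x$ has $s(x)\ge a-\delta$. Since $x\ne p$, the point $\hat x=\gamma_x(s(x)+\delta)$ is defined, and $a\le h(\hat x)\le a+31\delta$.

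Let $x$ be selected before $y$. Then $(\hat x|\hat y)\le s(x)+\delta$ and $(\hat x|\hat y)\le(x|y)\le s(y)$, so
\[d(\hat x,\hat y)=s(x)+s(y)+2\delta-2(\hat x|\hat y)\ge\delta .\]
On the other hand, $(\hat x|\hat y)\ge\min\{(\hat x|x),(x|y),(y|\hat y)\}-2\delta\ge a-3\delta$, so $d(\hat x,\hat y)\le68\delta$. Hence at most $P$ points remain.
\end{proof}

\subsection{Boxes}

For each $x\in S$ we cut the interval $[s(x),h(x)]$ into consecutive pieces $[\alpha,\beta]$, starting with $\alpha=s(x)$. If some $z\in X$ has $(x|z)>\alpha+\delta$, let $\beta$ be the least such value of $(x|z)$, and start the next piece at $\beta$. Otherwise put $\beta=h(x)$ and stop; this last piece may be a single point. Consecutive left endpoints differ by more than $\delta$, and each of them equals $(x|z)$ for some $z\in X$. For every piece and every $z\in X$,
\begin{equation}\label{eq:dich}
(x|z)\le\alpha+\delta\qquad\text{or}\qquad(x|z)\ge\beta .
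\end{equation}
Informally, no geodesic branches off in the interior of a long piece.

\begin{definition}
The \emph{box} of the piece $[\alpha,\beta]$ of $x\in S$ is
\[A(x,\alpha,\beta)=B(p,\beta+\delta)\cap B(x,h(x)-\alpha+3\delta)\subseteq E .\]
Boxes with different parameters are counted as different.
\end{definition}

By Proposition~\ref{prop:hull}(2), boxes are nonempty, and we can decide in constant time whether two boxes meet. Likewise, for $u\in X$ and $A=A(x,\alpha,\beta)$,
\begin{equation}\label{eq:distA}
d(u,A)=\max\{0,\ h(u)-\beta-\delta,\ d(u,x)-h(x)+\alpha-3\delta\}.
\end{equation}

\begin{lemma}\label{lem:cover}
The boxes cover $E$.
\end{lemma}
\begin{proof}
Let $q\in E$, and let $z$ be opposite to $p$ across $q$, so that $(q|z)=h(q)\le h(z)$. Put $a=\max\{h(q)-\delta,0\}$. Lemma~\ref{lem:select}(1) gives $x\in S$ with $s(x)\le a\le(x|z)\le h(x)$. Choose a piece $[\alpha,\beta]$ of $x$ containing $a$. Then $h(q)\le a+\delta\le\beta+\delta$. Moreover $(q|x)\ge a-\delta$, so
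\[d(x,q)=h(x)+h(q)-2(q|x)\le h(x)-a+3\delta\le h(x)-\alpha+3\delta.\qedhere\]
\end{proof}

The next lemma says that even a long box stays close to its geodesic.

\begin{lemma}\label{lem:thin}
Let $q\in A(x,\alpha,\beta)$. Then
\begin{enumerate}
\item $\alpha-3\delta\le(q|x)\le h(q)\le\beta+\delta$;
\item if $(q|x)\le\alpha+2\delta$, then $h(q)\le\alpha+7\delta$;
\item $(q|x)\ge h(q)-5\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $d(x,q)$ can be written as
\[0\le h(q)-(q|x)\le(q|x)-\alpha+3\delta .\]
This gives (1) and (2), and also (3) in the case $(q|x)\le\alpha+2\delta$. Suppose that $(q|x)>\alpha+2\delta$, and let $z$ be opposite to $p$ across $q$. Since $(q|z)=h(q)\ge(q|x)$, we have $(x|z)\ge(q|x)-\delta>\alpha+\delta$. By \eqref{eq:dich}, $(x|z)\ge\beta\ge h(q)-\delta$. Hence $(q|x)\ge h(q)-2\delta$.
\end{proof}

\begin{proposition}\label{prop:boxes}
Put $Q=31(P+1)$. There are at most $2Qn$ boxes. Each box meets at most $2Q$ other boxes, and each ball $B(u,\delta)$ with $u\in X$ meets at most $Q$ boxes.
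\end{proposition}
\begin{proof}
For $u\in X$ and $b\in\mathbb R$, say that $A(x,\alpha,\beta)$ \emph{passes} $(u,b)$ if
\[(x|u)\ge b-15\delta,\qquad\alpha\le b+15\delta,\qquad\beta\ge b-15\delta .\]
By Lemma~\ref{lem:select}(2), this leaves at most $P+1$ choices of $x$. For each of them, at most $30$ pieces start in $[b-15\delta,b+15\delta]$, and at most one other piece meets this interval. So at most $Q$ boxes pass a given pair $(u,b)$.

\emph{Number of boxes.} We show that every box $A(x,\alpha,\beta)$ passes one of the at most $2n$ pairs $(u,h(u))$ with $u\in X$ and $(u,s(u))$ with $u\in S$. Write $\alpha=(x|z)$ with $z\in X$. If $h(z)<\alpha+3\delta$, then $h(z)\in[\alpha,\alpha+3\delta]$, and the box passes $(z,h(z))$. Otherwise, Lemma~\ref{lem:select}(1) gives $y\in S$ with $s(y)\le\alpha+2\delta\le(y|z)$. Then $y\ne x$ and $(x|y)\ge\alpha-\delta$. Let $u$ be the one of $x,y$ that was selected later. We have $(x|u)\ge\alpha-\delta$, and $\alpha-\delta\le s(u)\le\alpha+2\delta$ by \eqref{eq:later}. So the box passes $(u,s(u))$.

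\emph{Overlaps.} Let $q$ lie in two different boxes $A(x,\alpha,\beta)$ and $A'=A(y,\alpha',\beta')$. We claim that there is $b\in\{\alpha,\beta\}$ with
\begin{equation}\label{eq:end}
|h(q)-b|\le7\delta\qquad\text{and}\qquad(x|y)\ge b-13\delta .
\end{equation}
By Lemma~\ref{lem:thin}(1), $h(q)$ lies in both $[\alpha-3\delta,\beta+\delta]$ and $[\alpha'-3\delta,\beta'+\delta]$. If $x=y$, then $\beta'\le\alpha$ or $\beta\le\alpha'$, and \eqref{eq:end} holds with $b=\alpha$ or $b=\beta$, respectively. If $x\ne y$, then Lemma~\ref{lem:thin}(3) and \eqref{eq:later} give
\[h(q)-6\delta\le(x|y)\le\max\{\alpha,\alpha'\}\le h(q)+3\delta .\]
The two alternatives in \eqref{eq:dich} for $z=y$ now yield \eqref{eq:end} with $b=\alpha$ or $b=\beta$. In either case $\alpha'\le b+10\delta$ and $\beta'\ge b-8\delta$. Thus $A'$ passes $(x,\alpha)$ or $(x,\beta)$.

\emph{Balls.} If $q\in A(x,\alpha,\beta)$ and $d(u,q)\le\delta$, then Lemma~\ref{lem:thin} gives $(x|u)\ge h(u)-7\delta$, $\alpha\le h(u)+4\delta$ and $\beta\ge h(u)-2\delta$. So the box passes $(u,h(u))$.
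\end{proof}

The boxes can be computed in time $O(Qn^2)$: each step of the selection, and each piece, takes time $O(n)$.

\section{Linear-size models of Vietoris--Rips filtrations}\label{sec:models}

In this section, we show that the distance to $X$ is determined on each box by boundedly many points. We then deduce Theorems~\ref{thm:exact} and~\ref{thm:approx}, and show that their hypotheses are needed.

\subsection{Nearest points on a box}

Fix a box $A=A(x,\alpha,\beta)$. For $u,u'\in X$ and $\eta\ge0$, say that $u'$ \emph{$\eta$-dominates} $u$ on $A$ if $d(u',q)\le d(u,q)+\eta$ for all $q\in A$. Together with \eqref{eq:distA}, the following lemma lets us test this in time $O(n)$.

\begin{lemma}\label{lem:test}
The point $u'$ $\eta$-dominates $u$ on $A$ if and only if
\[d(u',z)\le\eta+\max\{d(u,z),\,d(u,A)+d(z,A)\}\qquad\text{for all }z\in X.\]
\end{lemma}
\begin{proof}
Assume the inequalities. Let $q\in A$, and let $z$ be opposite to $u'$ across $q$. Both terms in the maximum are at most $d(u,q)+d(q,z)$. Hence $d(u',q)=d(u',z)-d(q,z)\le d(u,q)+\eta$.

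Conversely, assume domination and let $z\in X$. Put $r=d(u,A)$ and $r'=\max\{d(z,A),d(u,z)-r\}$. By Proposition~\ref{prop:hull}(2), there is a point $q\in A\cap B(u,r)\cap B(z,r')$. Then $d(u',z)\le d(u',q)+r'\le\eta+r+r'$, as required.
\end{proof}

We split $X$ into the two \emph{classes} $X^-=\{u\mid(x|u)\le\alpha+\delta\}$ and $X^+=X\setminus X^-$. Their \emph{gates} are the points $\gamma_x(\alpha)$ and $\gamma_x(\beta)$ of $Y$, respectively. Put $c=16\delta$.

\begin{lemma}\label{lem:gate}
If $m$ is the gate of the class of $u\in X$, then $(u|q)_m\le c$ for all $q\in A$. Equivalently,
\begin{equation}\label{eq:gate}
d(u,m)+d(m,q)-2c\le d(u,q)\le d(u,m)+d(m,q).
\end{equation}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:thin} and the identity $(u|q)_m=h(m)+(u|q)-(u|m)-(m|q)$.

Let $u\in X^+$. Then $h(m)=(m|x)=\beta$, and $(x|u)\ge\beta$ by \eqref{eq:dich}. Hence $(u|m)\ge\beta-\delta$. Also $(m|q)\ge\min\{\beta,(q|x)\}-\delta\ge h(q)-6\delta$. Since $(u|q)\le h(q)$, we get $(u|q)_m\le7\delta$.

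Let $u\in X^-$. Then $h(m)=(m|x)=\alpha$, and so $(m|q)\ge\alpha-4\delta$. Since $(u|x)\le\alpha+\delta$, one of $(u|q)$ and $(q|x)$ is at most $\alpha+2\delta$. By Lemma~\ref{lem:thin}(2), in either case $(u|q)\le\alpha+7\delta$. Therefore
\[(u|m)\ge\min\{(u|q),\alpha-4\delta\}-\delta\ge(u|q)-12\delta ,\]
and $(u|q)_m\le16\delta$.
\end{proof}

The inequality \eqref{eq:gate} has an error of order $\delta$. The next lemma removes this error by using a ball around the gate in place of the gate itself.

\begin{lemma}\label{lem:profile}
Let $u,u'$ belong to the same class, with gate $m$. If $d(u',w)\le d(u,w)+\eta$ for all $w\in Y$ with $d(m,w)\le35\delta$, then $u'$ $\eta$-dominates $u$ on $A$.
\end{lemma}
\begin{proof}
Let $q\in A$, and let $z$ be opposite to $u'$ across $q$. The triangle inequality $d(m,z)\le d(m,q)+d(q,z)$ gives $(u'|z)_m\le(u'|q)_m\le c$. Put $r=2c+\delta=33\delta$.

First assume $(u|z)_m\le r$. By Lemma~\ref{lem:near}, a geodesic in $Y$ from $u$ to $z$ contains a point $w$ with $d(m,w)\le35\delta$. Hence
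\[d(u',q)+d(q,z)=d(u',z)\le d(u',w)+d(w,z)\le d(u,z)+\eta\le d(u,q)+d(q,z)+\eta .\]

Now assume $(u|z)_m>r$. Since $(u'|z)_m\le c$, it follows that $(u'|u)_m\le c+\delta$. Moreover $d(m,u)>r$, so there is a point $w$ at distance $r$ from $m$ on a geodesic in $Y$ from $m$ to $u$. It satisfies $(u'|w)_m\le c+\delta$, and therefore
\[d(u',m)+r-2c-2\delta\le d(u',w)\le d(u,w)+\eta=d(u,m)-r+\eta .\]
Thus $d(u',m)\le d(u,m)-2c+\eta$, and \eqref{eq:gate} gives $d(u',q)\le d(u,q)+\eta$.
\end{proof}

Call $u\in X$ a \emph{candidate} for $A$ if $d(u,A)$ exceeds the minimum of $d(\cdot,A)$ over the class of $u$ by at most $4c$. The candidates can be listed in time $O(n)$.

\begin{proposition}\label{prop:few}
If $u\in X$ is nearest to some $q\in A$ among the points of $X$, then $u$ is a candidate for $A$. Moreover, a sequence of candidates in which no term is $\eta$-dominated on $A$ by an earlier one has length at most $M$, where
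\begin{enumerate}
\item $M=2^{\Delta^{O(\delta)}}$ if $\eta=0$ and $X$ consists of vertices of a graph $Y$ of maximum degree at most $\Delta$;
\item $M$ depends only on $\delta$, $\lambda$ and $\eta$ if $\eta>0$ and $Y$ is locally doubling.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider a nonempty class with gate $m$, and let $v$ minimize $d(\cdot,A)$ on it. Taking infima over $q$ shows that \eqref{eq:gate} also holds with $A$ in place of $q$. So for $u$ in the class and $q\in A$, both $d(u,q)-d(v,q)$ and $d(u,A)-d(v,A)$ differ from $d(u,m)-d(v,m)$ by at most $2c$. If $u$ is not a candidate, this gives $d(u,q)>d(v,q)$, proving the first claim. If $u$ is a candidate, it gives $|d(u,m)-d(v,m)|\le6c$, and hence
\begin{equation}\label{eq:range}
|d(u,w)-d(v,m)|\le6c+d(m,w)\qquad\text{for all }w\in Y.
\end{equation}

In case (1), record the distances from a candidate $u$ to the $\Delta^{O(\delta)}$ vertices within $35\delta+1$ of $m$. They are integers, and by \eqref{eq:range} each takes one of $O(\delta)$ values. So there are $2^{\Delta^{O(\delta)}}$ possible records. The record determines $d(u,w)$ for all $w$ within $35\delta$ of $m$, because a path from a vertex to an interior point of an edge passes through an endpoint of that edge. By Lemma~\ref{lem:profile}, two candidates of the same class with the same record $0$-dominate each other.

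In case (2), cover the ball of radius $35\delta$ around $m$ by boundedly many balls of radius $\eta/4$ that meet it. Record the distances from $u$ to their centers, rounded down to multiples of $\eta/2$. By \eqref{eq:range}, the number of records is bounded. Two candidates of the same class with the same record have distances differing by at most $\eta$ on the whole ball, so they $\eta$-dominate each other.

In both cases, the sequence contains at most one term for each class and record.
\end{proof}

A choice of \emph{representatives} $R_A\subseteq X$ for all boxes $A$ is \emph{$\eta$-complete} if for every $q\in E$ there are a box $A\ni q$ and a point $u\in R_A$ with $d(u,q)\le d(q,X)+\eta$. In that case, for $t\ge2\eta$,
\begin{equation}\label{eq:sandwich}
N_{t-2\eta}\subseteq\bigcup_A\bigcup_{u\in R_A}A\cap B(u,t/2)\subseteq N_t .
\end{equation}

\begin{lemma}\label{lem:reps}
In both cases of Proposition~\ref{prop:few} there is an $\eta$-complete choice with $|R_A|\le M$ for all $A$. For fixed parameters, it can be found in time $O(n^2)$ in case (1) and in time $O(n^3)$ in case (2).
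\end{lemma}
\begin{proof}
Start with all $R_A$ empty. To \emph{offer} $u$ to $A$ means to insert $u$ into $R_A$ if it is a candidate for $A$ and no current member of $R_A$ $\eta$-dominates it on $A$. By Proposition~\ref{prop:few}, $|R_A|\le M$ at all times, so an offer takes time $O(n)$. Moreover, if $u$ has been offered to $A$ and is nearest to $q\in A$, then some $u'\in R_A$ has $d(u',q)\le d(q,X)+\eta$.

In case (2), offer every point to every box. The result is $\eta$-complete by Lemma~\ref{lem:cover}.

In case (1), offer each $u\in X$ to one box that contains it. Whenever a point is inserted into some $R_A$, offer it to all other boxes that meet $A$. By Proposition~\ref{prop:boxes}, this process ends after $O(n)$ offers.

To see that the result is $0$-complete, let $q\in E$, and let $\gamma\colon[0,\ell]\to E$ be a geodesic from a nearest point of $X$ to $q$. Then $d(\gamma(r),X)=r$ for all $r$. Let $\Sigma$ be the set of all $r$ for which there are a box $A\ni\gamma(r)$ and a point $u\in R_A$ with $d(u,\gamma(r))\le r$. This set is closed, and it contains $0$ because of the initial offers. Let $r=\max\Sigma$, with witnesses $A$ and $u$, and suppose that $r<\ell$. There are finitely many boxes, so one of them, say $A'$, contains points $\gamma(r')$ with $r'>r$ arbitrarily close to $r$. Since $A'$ is closed, it contains $\gamma(r)$ and thus meets $A$. Hence $u$ has been offered to $A'$. For such an $r'$ we have $d(u,\gamma(r'))\le r'$, so $u$ is nearest to $\gamma(r')\in A'$. Therefore $r'\in\Sigma$, a contradiction. So $\ell\in\Sigma$.
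\end{proof}

\subsection{The exact model}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $0$-complete representatives from Lemma~\ref{lem:reps}. Let $K_t$ be the nerve of the sets $A\cap B(u,t/2)$, indexed by the pairs $(A,u)$ with $u\in R_A$. These sets are polyhedra and intersections of balls. By Proposition~\ref{prop:hull}(2), $K_t$ is a flag complex with the following description. The vertex $(A,u)$ appears at $t=2d(u,A)$. Two vertices $(A,u)$ and $(A',u')$ are eventually joined if and only if $A$ meets $A'$, and the edge then appears at
\[t=\max\{d(u,u'),\,2d(u,A),\,2d(u,A'),\,2d(u',A),\,2d(u',A')\}.\]
By Propositions~\ref{prop:boxes} and~\ref{prop:few}, there are at most $2QMn$ vertices, each of degree at most $D=(2Q+1)M=2^{\Delta^{O(\delta)}}$. The boxes, their overlaps, the candidates and the representatives are found in time $O(n^2)$, and the simplices can then be listed in time $O(n)$.

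By \eqref{eq:sandwich} with $\eta=0$, the sets $A\cap B(u,t/2)$ cover $N_t$. So do the balls $B(u,t/2)$, whose nerve is $\VR{t}{X}$. Both covers have contractible nonempty intersections, and the first refines the second by way of $(A,u)\mapsto u$. By the discussion after Proposition~\ref{prop:nerve}, this map induces a homotopy equivalence $K_t\to\VR{t}{X}$ for every $t$.
\end{proof}

\subsection{The approximate model}

The boxes provide the additive error at all scales. To make the error proportional to $t$ for $t\le1$, we combine them with the truncated balls of \cite{CJS}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume $\delta\ge1$. Take $\frac\eps2$-complete representatives from Lemma~\ref{lem:reps}. Order $X$ so that each point is as far as possible from its predecessors. Let $r_u$ be the distance from $u$ to its predecessors, with $r_u=\infty$ for the first point. Then $d(u,u')\ge\min\{r_u,r_{u'}\}$ for $u\ne u'$. Moreover, for each $r\ge0$, every point of $X$ is within distance $r$ of some $u$ with $r_u>r$.

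We use two kinds of growing sets $V_i(t)\subseteq E$, each with a closed \emph{lifetime} $I_i$.
\begin{itemize}
\item For $u\in X$, let $V_u(t)=B\bigl(u,\frac12\min\{t,1,2r_u/\eps\}\bigr)$ and $t_u=4r_u/\eps$. The lifetime is $[0,t_u]$ if $t_u<1$, and $[0,\infty)$ otherwise.
\item For $u\in R_A$, let $V_{A,u}(t)=A\cap B(u,t/2)$, with lifetime $[1,\infty)$.
\end{itemize}
Let $V_t$ be the union of the sets $V_i(t)$ with $t\in I_i$.

\emph{Approximation.} Suppose that $t_u<1$ and $t\ge t_u$. Choose $u'$ with $r_{u'}>2r_u$ and $d(u,u')\le2r_u$. The radius of $V_{u'}(t)$ is at least $2r_u/\eps\ge r_u/\eps+2r_u$, so $V_u(t)\subseteq V_{u'}(t)$. By downward induction on $r_u$, the set $V_t$ contains $V_u(t)$ for all $u\in X$, including those whose lifetime has ended. In particular, $V_t$ increases with $t$.

Clearly $V_t\subseteq N_t$. For $t\ge1$, we have $N_{t-\eps}\subseteq V_t$ by \eqref{eq:sandwich}. For $t\le1$, every point of $X$ is within $\eps t/2$ of some $u$ with $r_u>\eps t/2$, and for this point $V_u(t)=B(u,t/2)$. Hence $N_{(1-\eps)t}\subseteq V_t$.

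\emph{The complex.} The polyhedra
\[\{(q,t')\mid t'\in I_i\cap[0,t],\ q\in V_i(t')\}\]
cover $\widetilde V_t=\{(q,t')\mid 0\le t'\le t,\ q\in V_{t'}\}$. Let $K_t$ be their nerve. By increasing $t'$, each nonempty intersection of these polyhedra deformation retracts onto its top slice. That slice is a nonempty intersection of balls and hence contractible. In the same way, the projection $\widetilde V_t\to V_t$ is a homotopy equivalence. By Proposition~\ref{prop:nerve}, the filtrations $K$ and $V$ are equivalent.

\emph{Size.} List the indices $u\in X$ by increasing $r_u$, followed by the indices $(A,u)$. There are $O(n)$ indices, and it suffices to show that each has boundedly many later neighbors in $K$.

If $t_u<1$, then the later neighbors of $u$ are points of $X$ within distance $t_u=4r_u/\eps$ of $u$, with pairwise distances at least $r_u$. Their number is bounded by local doubling. If $t_u\ge1$, then the later neighbors of $u$ in $X$ lie within distance $1$ of $u$ and have pairwise distances at least $\eps/4$. In addition, $u$ has at most $QM$ neighbors of the form $(A,u')$ by Proposition~\ref{prop:boxes}. Finally, an index $(A,u)$ has at most $(2Q+1)M$ later neighbors.

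By Proposition~\ref{prop:hull}(2), the scale at which a simplex appears can be read off from the lifetimes and from the distances between its boundedly many ball centers. So the running time is dominated by Lemma~\ref{lem:reps}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\ell=2^{k-2}$, so that $m=2^\ell$. Let $F$ be the complete binary tree of depth $k$ with root $o$, and call its $2^k$ leaves \emph{lanes}. Since $2\ell+3\le2^k$, we can give distinct lanes the names $(i,+1)$ and $(i,-1)$ for $1\le i\le\ell$, and $1,2,3$.

Take two rooted trees in which every vertex has at most two children, each with $3m$ leaves, and with all leaves of both trees at the same depth. Join their roots by a path of length $2k$ to obtain a tree $T$. Name the leaves of the first tree $a_{\theta,j}$ and those of the second $b_{\theta,j}$, for $\theta\in\{\pm1\}^\ell$ and $j\in\{1,2,3\}$. Assign to them the sets of lanes
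\[\Lambda(a_{\theta,j})=\{(i,\theta_i)\mid1\le i\le\ell\}\cup\{j\},\qquad
\Lambda(b_{\theta,j})=\{(i,-\theta_i)\mid1\le i\le\ell\}\cup\{j\}.\]
Then $\Lambda(a_{\theta,j})$ and $\Lambda(b_{\theta',j'})$ are disjoint if and only if $\theta=\theta'$ and $j\ne j'$.

The graph $Y$ has a copy $\{v\}\times F$ of $F$ for each vertex $v$ of $T$. For each edge $vv'$ of $T$ and each lane $f$, we join $(v,f)$ to $(v',f)$, except that for a leaf $v$ we do so only if $f\in\Lambda(v)$. The maximum degree is $4$. A path in $T$ can be followed in $Y$ with at most one change of lane, and $F$ has diameter $2k$. Hence, for all vertices,
\[d_T(v,v')\le d_Y\bigl((v,f),(v',f')\bigr)\le d_T(v,v')+6k .\]
Since $T$ is $0$-hyperbolic, the vertex set of $Y$ is $6k$-hyperbolic by \eqref{eq:four}. Thus $Y$ is $7k$-hyperbolic.

Let $X$ consist of the vertices $(v,o)$ with $v$ a leaf of $T$. Let $t_0$ be the distance in $T$ between leaves on opposite sides, and put $t=t_0+2k$. Two points of $X$ on the same side have distance at most $(t_0-2k)+4k=t$. A path between points on opposite sides needs $k$ edges to reach a lane, at least $t_0$ edges between copies of $F$, and $k$ edges to return to $o$. It can have length $t$ if and only if the two sets of lanes intersect.

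So the only missing edges of $\VR{t}{X}$ are those between $a_{\theta,j}$ and $b_{\theta,j'}$ with $j\ne j'$. The complex is therefore the join, over all $\theta$, of $m$ complexes, each consisting of two filled triangles connected by three disjoint edges. Each factor is homotopy equivalent to $S^1\vee S^1$, and the claim follows.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:lower}, every exact model needs, in the worst case, dimension doubly exponential in $\delta$ and a number of simplices per point triply exponential in $\delta$. This matches Theorem~\ref{thm:exact} up to the constant in the top exponent. It also shows that bounded degree alone allows $2^{n/6}$ bars, already for $\delta=O(\log\log n)$.

Hyperbolicity alone is not sufficient either. Adding a cone vertex to any graph $G$ gives a $3$-hyperbolic graph in which the vertices of $G$ have the clique complex of $G$ as their Vietoris--Rips complex at scale $1$.

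Finally, the error in Theorem~\ref{thm:approx} cannot be zero. Goff \cite{Goff} found $n$-point subsets of $\mathbb R^5$ whose Vietoris--Rips complexes have second Betti number of order at least $n^{3/2}$, and sufficiently small copies of these sets realize the same complexes in $\mathbb H^5$.
\end{remark}

\section{Collapsing Vietoris--Rips complexes of hyperbolic spaces by apparent pairs}

In this section, $X$ is any finite $\delta$-hyperbolic space with $\delta\ge0$, and again $h(x)=d(p,x)$. The proof uses the four-point condition twice: first to find a vertex that can be added to a given simplex, and then to show that the first such vertex is the same for both members of the resulting pair.

\begin{proof}[Proof of Theorem~\ref{thm:apparent}]
Let $\sigma$ be a simplex with last vertex $x$ and diameter $t>\tau(x)$, and let $e$ be its last edge, which has length $t$. For a simplex $\rho$ with last edge $e$, let $L(\rho)$ be the set of vertices $w\notin e$ such that $\rho\cup\{w\}$ also has last edge $e$. This set contains $\rho\setminus e$. It also contains every vertex whose distance to each vertex of $\rho$ is less than $t$.

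We first find $z\in L(\sigma)$ with $z=p$ or $h(z)<h(x)-2\delta$. If $h(x)<t$, then all vertices of $\sigma$ have distance less than $t$ from $p$, and we take $z=p$. Otherwise, the definition of $\tau(x)$ provides $z$ with $h(z)<h(x)-2\delta$ and $d(x,z)<t-2\delta$. For $y\in\sigma$ we have $d(y,x)\le t$ and $h(y)\le h(x)$, so \eqref{eq:four} gives
\[d(y,z)\le\max\{d(y,x)+h(z),\,h(y)+d(x,z)\}+2\delta-h(x)<t .\]
Thus $z\in L(\sigma)$.

Let $v=\min L(\sigma)$. Then $v=p$ or $h(v)<h(x)-2\delta$, and in particular $v<x$. The simplices $\sigma^-=\sigma\setminus\{v\}$ and $\sigma^+=\sigma\cup\{v\}$ both have last edge $e$ and last vertex $x$. Moreover,
\[v\in L(\sigma^+)\subseteq L(\sigma)\subseteq L(\sigma^-).\]

We claim that $v=\min L(\sigma^-)$. Suppose instead that some $v'\in L(\sigma^-)$ precedes $v$. Then $v\ne p$, so $h(v')\le h(v)<h(x)-2\delta$. Both $v$ and $v'$ lie within distance $t$ of $x$. Hence \eqref{eq:four} gives
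\[d(v,v')\le\max\{d(v,x)+h(v'),\,d(v',x)+h(v)\}+2\delta-h(x)<t .\]
Therefore $\sigma^+\cup\{v'\}$ has last edge $e$. This means that $v'\in L(\sigma)$, contradicting the choice of $v$.

The cofacets of $\sigma^-$ with last edge $e$ precede all its other cofacets. They are obtained by adding a vertex of $L(\sigma^-)\setminus\sigma^-$, and the lexicographically first one is obtained by adding $v$. Similarly, the facets of $\sigma^+$ with last edge $e$ come after all its other facets. They are obtained by removing a vertex of $\sigma^+\setminus e\subseteq L(\sigma^+)$, and the lexicographically last one is obtained by removing $v$. Thus $(\sigma^-,\sigma^+)$ is an apparent pair. Both members have diameter $t>\tau(x)$ and last vertex $x$, which proves the first assertion.

Now let $X$ be $\nu$-geodesic. If $h(x)\le4\delta+2\nu$, then $\tau(x)\le4\delta+2\nu$. Otherwise, for small $\eta>0$, split $h(x)=r+s$ with $s=2\delta+\nu+\eta$. We obtain a point $z$ with $h(z)\le h(x)-2\delta-\eta$ and $d(x,z)\le2\delta+2\nu+\eta$. Letting $\eta\to0$ gives $\tau(x)\le4\delta+2\nu$ again. So for $u>t\ge4\delta+2\nu$, the complement $\VR{u}{X}\setminus\VR{t}{X}$ is a union of apparent pairs, and these induce the collapse.
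\end{proof}

\begin{example}
Let $X$ be the vertex set of a positively weighted tree rooted at $p$, so that $\delta=0$. A vertex preceding $x\ne p$ is not a descendant of $x$, so the path from $x$ to it passes through the parent of $x$. Hence $\tau(x)$ is the length of the edge to the parent, and Theorem~\ref{thm:apparent} pairs all simplices except the vertices and the edges of the tree. This recovers the collapses of Bauer and Roll for tree metrics, here with respect to the edgewise refinement.
\end{example}

\end{document}
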